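\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newenvironment{aside}{\begin{quote}\footnotesize}{\end{quote}}

\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}
\newcommand{\Cl}{\mathcal C}\newcommand{\Dl}{\mathcal D}
\newcommand{\El}{\mathcal E}\newcommand{\Kl}{\mathcal K}
\newcommand{\Ml}{\mathcal M}\newcommand{\Nl}{\mathcal N}
\newcommand{\Wl}{\mathcal W}\newcommand{\Xl}{\mathcal X}
\DeclareMathOperator{\perf}{perf}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cat}{Cat}\DeclareMathOperator*{\colim}{colim}

\begin{document}
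\title{A Higman embedding theorem\\ for triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Cl$ be a triangulated category which, as a dg category, is finitely presented over a
finitely generated field of characteristic $0$. Let $\Nl$ be a thick subcategory. We show that
the Verdier quotient $\Cl/\Nl$ embeds fully faithfully into a finitely presented category if and
only if $\Nl$ is recursively enumerable. The proof replaces $\Nl$ by conditions on a diagram over
a periodic poset, and imposes these conditions by means of Diophantine equations in a Weyl algebra.
In contrast to the case of groups, no finitely presented category contains all others.
\end{abstract}

{\footnotesize\parskip0pt\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Higman's question, for triangulated categories}

\subsubsection{Groups}

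Let $G$ be a finitely presented group and $N$ a normal subgroup. {\sc Higman} \cite{Hi} proved
that $G/N$ embeds into a finitely presented group if and only if $N$ is recursively enumerable. So
computability is the only restriction on what finitely many relations can enforce.

\subsubsection{Generators and relations for a triangulated category}

Following {\sc Heller}, {\sc K\"unzer} \cite{Ku} describes the structure of a triangulated category
by diagrams on periodic posets, on which a translation of the poset is compared with the shift of the
category. This belongs to the attempt to capture a triangulated category by elementary data. We ask
how much can be captured by {\sf finitely many} data. Periodic diagrams will be our main tool.

Since cones are not functorial, presentations require a model. Fix a field $k$. From now on, a
{\it category} is a small idempotent complete pretriangulated dg category over $k$ or, equivalently,
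a small idempotent complete $k$-linear stable $\infty$-category. An {\it embedding} is a fully faithful
exact $k$-linear functor. In particular, it yields a full triangulated subcategory of the homotopy
category of its target.

A {\it finite cell algebra} is a dg algebra $A=k\langle x_1,\dots,x_r\rangle$, free as a graded algebra, with
$dx_i\in k\langle x_1,\dots,x_{i-1}\rangle$. A category is {\it finitely presented} if it is a retract
of $\perf A$ for such an $A$. These are the dg categories of finite type of {\sc To\"en} and {\sc Vaqui\'e}
\cite{TV}. They include all smooth and proper categories and, in characteristic $0$, the category
$\mathrm{D^b}(\operatorname{coh}X)$ for every separated scheme $X$ of finite type \cite{Ef20}.

A quotient of a finitely presented category by finitely many objects is finitely presented. A quotient
by infinitely many objects need not be. Perfect $A$-modules can be written down as matrices over $A$,
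so it makes sense to call a thick subcategory {\it recursively enumerable}; cf.\ Definition~\ref{DefRE}.

\subsection{Results}

Let $k$ be a finitely generated field of characteristic $0$, for instance $k=\Q$.

{\bf Theorem A} (Theorem \ref{ThMain}, Corollary \ref{CorExc}). {\it Let $\Cl$ be finitely presented, and let
$\Nl\subseteq\Cl$ be thick. The following are equivalent.
\begin{itemize}
\item[\rm(1)] The subcategory $\Nl$ is recursively enumerable.
\item[\rm(2)] The quotient $\Cl/\Nl$ embeds into a finitely presented category.
\item[\rm(3)] The subcategory $\Nl$ is the kernel of a functor to a finitely presented category.
\end{itemize}
In {\rm(2)}, the target can be taken to be the quotient of a proper category with a full exceptional
collection by a single object.}

So any recursively enumerable list of relations can be traded for finitely many, and no
morphism space of $\Cl/\Nl$, in any degree, changes in the process. For instance, the field
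$k(x_1,\dots,x_n)$ is the derived endomorphism algebra of an object of a finitely presented $k$-linear category.

The method also applies to some categories that are given by infinitely many generators.

{\bf Theorem B} (Theorem \ref{ThSpace}). {\it Let $X$ be a connected finite-dimensional simplicial complex with a
decidable set of simplices. Then $\perf \mathrm{C}_*(\Omega X;k)$ embeds into a finitely presented category. In particular,
if $X$ is aspherical, then $\perf k\pi_1(X)$ does.}

Here the bound on the dimension cannot be dropped. At this point the analogy with groups ends: by
Higman's theorem, there is a finitely presented group that contains all recursively presented groups.

{\bf Theorem C} (Corollary \ref{CorNoUniv}). {\it No finitely presented category contains all finitely presented
categories. If a group $G$ contains $\Z^n$ for all $n$, as Thompson's group $F$ does, then $\perf kG$ does not embed into any
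finitely presented category.}

\subsection{The construction}

The difficulty lies in fullness. Relations in a dg algebra are new generators, and
any redundancy among them creates new morphisms. So one cannot simply write down the relations of a
machine. We proceed in three steps.

In \S\ref{SecPer}, we consider a category with a $\Z^m$-action that is finitely presented up to
translation. Tensoring with a Weyl algebra and passing to orbits embeds it into a finitely presented
category. There, the cone of one polynomial kills a given object at a Diophantine set of
positions. By {\sc Matiyasevich}'s theorem, this can be any recursively enumerable set.

This handles only the translates of finitely many objects, whereas the objects of $\Nl$ are arbitrarily
complicated. In \S\ref{SecLat}, we construct a single periodic diagram $G\colon\Z^m\to\Cl$ such that every
object of $\Cl$ generates the same thick subcategory as the colimit of $G$ over some finite subset of $\Z^m$.
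The number $m$ does not depend on the object. To accommodate long complexes, one direction of
translation acts as the shift, as on K\"unzer's strips.

In \S\ref{SecMain}, we compute these colimits by left Kan extension. On $\Z^m$, being a left Kan extension is a
condition on unit cubes. So it is a condition of the kind treated in \S\ref{SecPer}.

\subsection{Some remarks}

Higman's theorem has been carried over to associative algebras by {\sc Belyaev} \cite{Be}. Versions with
homological control are due to {\sc Sapir} \cite{Sa}, for aspherical $2$-complexes, and to {\sc Leary}
\cite{Le}, for groups of type $\mathrm{FP}_2$. These results produce injective homomorphisms, not fully
faithful functors. Deriving Higman's theorem from Matiyasevich's is a known approach for groups; cf.\
\cite[IV.7]{LS}. {\sc Anick} \cite{An} has built Diophantine equations into finitely presented graded algebras.

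The closest results on dg categories are {\sc Efimov}'s. In \cite{Ef23} he embeds finitely presented categories into
finitely presented categories of special kinds; we use his main theorem in Corollary \ref{CorExc}. The
categorical resolutions of {\sc Kuznetsov} and {\sc Lunts} \cite{KL} embed the perfect complexes on a singular
scheme into a smooth category. I know of no earlier version of Theorem A or B. Theorem C is a short
application of the dimension theory of {\sc Rouquier} \cite{Ro}.

Some things are not achieved here. Characteristic $0$ is used in Lemmata \ref{LemCube}, \ref{LemWeyl} and
\ref{LemMoore}, and I do not know whether Theorem A holds over $\mathbf F_p$. I have no characterisation
of {\sf all} full subcategories of finitely presented categories; by Theorem C, it would have to involve a
dimension. Finally, this paper does not answer the questions on Heller triangulations and their K-theory raised in \cite{Ku}.

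\subsection{Notations and conventions}

{\footnotesize
\begin{itemize}
\item[(i)] The field $k$ is finitely generated over $\Q$. In particular, it is computable. We abbreviate
``recursively enumerable'' by ``r.e.''.
\item[(ii)] The $\infty$-category of categories and exact $k$-linear functors is written $\Cat_k$. It has colimits,
and a tensor product that preserves colimits in each variable. Diagrams are homotopy coherent, colimits are
homotopy colimits, and $\Hom$ is the derived Hom complex. Complexes are graded homologically.
\item[(iii)] We write $\langle\cdots\rangle$ for the thick subcategory generated by some objects. The quotient $\Cl/\Nl$
is the idempotent completed Verdier quotient. A functor on $\Cl/\Nl$ is the same as a functor on $\Cl$ that
vanishes on $\Nl$. The ind-completion of $\Cl$ is written $\Ind\Cl$.
\item[(iv)] Given a poset or a small $\infty$-category $P$, let $k[P]$ be the category of perfect complexes of presheaves of
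vector spaces on $P$. The presheaf represented by $u\in P$ is written $h_u$. A diagram
$G\colon P\to\Xl$ is the same as a functor $k[P]\to\Xl$, also written $G$. We have $k[P\times P']=k[P]\otimes k[P']$.
\item[(v)] The set $\Z^m$ carries the product order, and its subsets carry the induced order. We write $\dot\Z$ for $\Z$ with
the discrete order. A subset $P'$ of a poset is {\it convex} if $u\le v\le u'$ and $u,u'\in P'$ imply $v\in P'$.
\end{itemize}}

\section{Finitely presented categories}

\subsection{A reminder}\label{SecRem}

We use the following known facts; cf.\ \cite[\S2]{TV}, \cite[\S2]{Ef20}. The finitely presented categories
are the compact objects of $\Cat_k$. They are closed under finite colimits, hence under quotients by
finitely many objects, and under tensor products. Each of them is of the form $\perf B$ for a {\it smooth} dg
algebra $B$, i.e.\ one that is perfect as a bimodule. If $P$ is a finite poset, then $k[P]$ is finitely presented.

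If $X$ lies in the idempotent completion of a triangulated category, then $X\oplus X[1]$, being the cone of
an idempotent, lies in that triangulated category.

\subsection{Recursively enumerable subcategories}

Let $A$ be a finite cell algebra. A {\it finite module} is a finite direct sum of shifts of $A$, with its
differential modified by a strictly triangular matrix. Finite modules, their morphisms and the homotopies between
these are given by matrices over $A$, and equations between such matrices are decidable. For $X\in\perf A$, the
object $X\oplus X[1]$ is isomorphic to a finite module.

\begin{Definition}\label{DefRE}
A thick subcategory of $\perf A$ is {\it r.e.} if it is generated by an r.e.\ set of finite modules. Given a finitely
presented category $\Cl$, we fix a retraction $\rho\colon\perf A\to\Cl$. A thick subcategory $\Nl\subseteq\Cl$ is
{\it r.e.} if $\rho^{-1}\Nl$ is.
\end{Definition}

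\begin{aside}
Theorem \ref{ThMain} will show that this does not depend on the choice of $A$ and $\rho$.
\end{aside}

\begin{Lemma}\label{LemRE}\
\begin{itemize}
\item[\rm(1)] If $\Nl\subseteq\perf A$ is r.e., then the set of all finite modules in $\Nl$ is r.e.
\item[\rm(2)] The kernel of a functor $F\colon\perf A\to\Dl$, with $\Dl$ finitely presented, is r.e.
\item[\rm(3)] Let $P$ be a finite poset, and let $G\colon P\to\perf A$ be a diagram of finite modules. From a bounded
complex $E$ of finite sums of representable presheaves on $P$, one can compute a finite module isomorphic to $G(E)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Ad (1). A finite module lies in $\Nl$ if and only if it is a retract, up to homotopy, of an iterated cone of shifts
of generators. We can search for matrices that exhibit this.

Ad (2). Composing with a coretraction, which has zero kernel, we may assume that $\Dl=\perf B$ for a finite
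cell algebra $B$. Replacing $F$ by $F\oplus F[1]$, we may assume that $F(A)$ is a finite module $M$. Since $A$ is cofibrant,
$F$ is given by a morphism of dg algebras $A\to\operatorname{End}_B(M)$, i.e.\ by finitely many matrices. So for a
finite module $X$, we can compute the finite module $X\otimes_A M$ and search for a contraction of it.

Ad (3). The diagram $G$ is given by an $\mathrm A_\infty$-functor, i.e.\ by one matrix for each chain $u_0<\dots<u_r$ in $P$.
There are finitely many of these. An $\mathrm A_\infty$-functor acts on twisted complexes by an explicit finite formula.
\end{proof}

\subsection{Covering a category by a cube}

An exact functor $F\colon\Cl'\to\Cl$ is called {\it covering} if for each $X\in\Cl$ there exists $X'\in\Cl'$ with
$\langle FX'\rangle=\langle X\rangle$. Retractions and quotient functors are covering. Composites of
covering functors are covering.

\begin{Lemma}\label{LemCube}
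Let $A$ be a finite cell algebra. There exist a cube $P=\{0,1\}^p$ and a diagram $G_P\colon P\to\perf A$ of
finite modules such that $G_P(1,\dots,1)=0$ and such that $G_P\colon\Q[P]\to\perf A$ is covering.
\end{Lemma}

\begin{proof}
Choose a smooth $\Q$-subalgebra $R\subseteq k$ of finite type, with field of fractions $k$, over which $A$ is
defined. Write $A=A_R\otimes_R k$. Then $\perf A$ is the quotient of $\Cl':=\perf A_R$ by the cones of the nonzero
elements of $R$. The category $\perf R$ is finitely presented over $\Q$ by \cite{Ef20}. Each cell of $A_R$ is
attached by a pushout along a functor of the form $\perf R\otimes(\Cl_1\to\Cl_2)$, with $\Cl_1$ and $\Cl_2$ finitely
presented over $\Q$. So $\Cl'$ is finitely presented over $\Q$. If $k=\Q$, this paragraph is not needed.

Every small $\infty$-category is a localisation of a poset \cite{BK}. So choose a poset $P'$ and a localisation
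$P'\to\Cl'$. Then $\Q[P']\to\Q[\Cl']$ is the quotient by the cones of the inverted arrows. Moreover,
$\Q[\Cl']\to\Cl'$ is the quotient by $h_0$ and by the total cofibres of the images of the cocartesian squares of $\Cl'$. In fact,
functors on this quotient are the exact functors on $\Cl'$, and an exact functor between $\Q$-linear categories
is $\Q$-linear in a unique way.

Thus $\Cl'$ is a quotient of $\Q[P']$. Hence it is a filtered colimit of quotients of categories $\Q[P'']$, with
$P''\subseteq P'$ finite. By compactness, the identity of $\Cl'$ factors over one of these. So there is a finite poset $P''$
with a covering functor $\Q[P'']\to\perf A$.

Embed $P''$ as a full subposet into a cube, and extend the diagram to the cube by left Kan extension. Add a
further coordinate, and extend by zero where this coordinate is $1$. Finally, take the direct sum of the diagram with
its shift. The result is still covering.
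\end{proof}

\section{Periodic presentations}\label{SecPer}

\subsection{Categories that are finitely presented up to translation}

Let $\Lambda$ be a free abelian group of finite rank. A {\it $\Lambda$-category} is a functor from $\mathrm B\Lambda$ to $\Cat_k$.
The action of $n\in\Lambda$ on an object $X$ is written $nX$. The colimit of a $\Lambda$-category $\Kl$ is its {\it orbit category}
$\Kl_\Lambda$. The canonical functor $\pi\colon\Kl\to\Kl_\Lambda$ satisfies
\[
\Hom(\pi X,\pi X')\;=\;\bigoplus_{n\in\Lambda}\Hom(X,nX')\;. \tag{$*$}
\]

\begin{Definition}
A $\Lambda$-category $\Kl$ is {\it $\Lambda$-finite} if $(\Kl\otimes\Wl)_\Lambda$ is finitely presented for each
$\Lambda$-category $\Wl$ whose underlying category is finitely presented.
\end{Definition}

\begin{Lemma}\label{LemFin}\
\begin{itemize}
\item[\rm(1)] Finite colimits of $\Lambda$-finite categories along equivariant functors are $\Lambda$-finite.
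\item[\rm(2)] If a subgroup $\Gamma\subseteq\Lambda$ acts on a finitely presented category $\Cl$, then the induced
$\Lambda$-category $\bigoplus_{\Lambda/\Gamma}\Cl$ is $\Lambda$-finite.
\item[\rm(3)] If $\Kl$ is $\Lambda$-finite and $\Kl'$ is $\Lambda'$-finite, then $\Kl\otimes\Kl'$ is $(\Lambda\times\Lambda')$-finite.
\item[\rm(4)] Let $\dot\Z_*$ arise from $\dot\Z$ by adding a least element $*$. The categories $k[\dot\Z]$, $k[\Z]$ and $k[\dot\Z_*]$ of
the posets $\dot\Z$, $\Z$ and $\dot\Z_*$ are $\Z$-finite.
\end{itemize}
\end{Lemma}

\begin{proof}
Ad (1). The functor $(-\otimes\Wl)_\Lambda$ preserves colimits.

Ad (2). The category in question is $(\Cl\otimes\Wl)_\Gamma$. Since $\mathrm B\Gamma$ is a torus, this is a finite colimit of
finitely presented categories.

Ad (3). We have $(\Kl\otimes\Kl'\otimes\Wl)_{\Lambda\times\Lambda'}=(\Kl\otimes(\Kl'\otimes\Wl)_{\Lambda'})_\Lambda$.

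Ad (4). As an $\infty$-category, each of these posets is free on a graph with finitely many orbits of vertices and of arrows.
Apply (1) and (2).
\end{proof}

\subsection{The Weyl algebra}

Let $O=k[t_1,\dots,t_r]$, and let $W=O\langle\partial_1,\dots,\partial_r\rangle$ be the Weyl algebra. For $r=1$, it is
resolved by the finite cell algebra $k\langle t,\partial,\xi\rangle$ with $d\xi=\partial t-t\partial-1$. Taking tensor products,
we see that $\Wl:=\perf W$ is finitely presented for all $r$.

For $a\in\Z^r$, let $k_a$ be the residue field of $O$ at $a$, and let $\delta_a:=k_a\otimes_O W$. The group $\Z^r$ acts on $W$
by translation of the variables $t_i$. We normalise the action on $\Wl$ by $n\delta_a=\delta_{a+n}$. For $f\in O$, let
$C_f:=\Cone(f\colon W\to W)$.

\begin{Lemma}\label{LemWeyl}
Suppose given $a,b\in\Z^r$ and $f\in O$.
\begin{itemize}
\item[\rm(1)] We have $\Hom(\delta_a,\delta_a)=k$, and $\Hom(\delta_a,\delta_b)=0$ if $a\ne b$.
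\item[\rm(2)] If $f(a)\ne0$, then $\Hom(\delta_a,C_f)=0$.
\item[\rm(3)] If $f(a)=0$, then $\delta_a\in\langle C_f\rangle$.
\end{itemize}
\end{Lemma}

\begin{proof}
Ad (1). This is a case of Kashiwara's lemma. We may assume $r=1$. Then $\delta_b=k[\partial]$, on which $t-b$ acts as
differentiation with respect to $\partial$. The complex $\Hom(\delta_a,\delta_b)$ is the fibre of $t-a$ on $k[\partial]$. If $a\neq b$,
this map is bijective. If $a=b$, it is surjective with kernel $k$, since $\operatorname{char}k=0$.

Ad (2). Up to shift, $\Hom(\delta_a,W)$ is the left module $W\otimes_O k_a$. On it, $f-f(a)$ is locally nilpotent. So $f$
acts bijectively.

Ad (3). In $\perf O$, the object $k_a\otimes_O^{\mathrm L}\Cone(f)\cong k_a\oplus k_a[1]$ lies in $\langle\Cone(f)\rangle$. Induce to $W$.
\end{proof}

\subsection{Killing an enumerable set of translates}

The theorem of {\sc Davis, Putnam, Robinson} and {\sc Matiyasevich} \cite{Ma} states that each r.e.\ subset of
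$\Z^m$ is the projection of the set of zeros in $\Z^{m+b}$ of a polynomial with integer coefficients, for some $b\ge0$.

\begin{Proposition}\label{PropDio}
Let $\Kl$ be $\Lambda$-finite. Suppose given objects $U_1,\dots,U_s$ of $\Kl$ and r.e.\ subsets $R_1,\dots,R_s$ of $\Lambda$. Let
$\Nl:=\langle\, nU_i : 1\le i\le s,\ n\in R_i\,\rangle$. Then $\Kl/\Nl$ embeds into a finitely presented category.
\end{Proposition}

\begin{proof}
Choose $\Lambda'=\Lambda\times\Z^b=\Z^r$ and polynomials $f_1,\dots,f_s\in O$ such that $R_i$ is the projection of
$\{n\in\Lambda' : f_i(-n)=0\}$. Let $\Lambda'$ act on $\Kl$ via $\Lambda$. Then $\Kl=\Kl\otimes\perf k$ is $\Lambda'$-finite by Lemma
\ref{LemFin}.(2,\,3). So
\[
\Dl\;:=\;(\Kl\otimes\Wl)_{\Lambda'}
\]
is finitely presented. Define $J\colon\Kl\to\Dl$ by $JX:=\pi(X\otimes\delta_0)$. By $(*)$ and Lemma \ref{LemWeyl}.(1),
\[
\Hom(JX,JX')\;=\;\bigoplus_{n\in\Lambda'}\Hom(X,nX')\otimes\Hom(\delta_0,\delta_n)\;=\;\Hom(X,X')\;.
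\]
So $J$ is an embedding. Let $Z_i:=\pi(U_i\otimes C_{f_i})$, and let $\Ml:=\langle Z_1,\dots,Z_s\rangle$. Then $\Dl/\Ml$ is finitely
presented. We {\it claim} that $J$ induces an embedding $\Kl/\Nl\to\Dl/\Ml$. We check the two conditions of Lemma \ref{LemVerdier}.

If $f_i(-n)=0$, then $J(nU_i)\cong\pi(U_i\otimes\delta_{-n})$ lies in $\langle Z_i\rangle$ by Lemma \ref{LemWeyl}.(3). Thus
$J\Nl\subseteq\Ml$.

By $(*)$, the right adjoint $J'\colon\Ind\Dl\to\Ind\Kl$ of $J$ satisfies
\[
J'Z_i\;=\;\bigoplus_{n\in\Lambda'}nU_i\otimes\Hom(\delta_{-n},C_{f_i})\;.
\]
By Lemma \ref{LemWeyl}.(2), only summands with $f_i(-n)=0$ are nonzero. For these, $nU_i\in\Nl$. Thus
$J'\Ml\subseteq\Ind\Nl$. This proves the {\it claim}.
\end{proof}

\subsection{A first application}

\begin{Theorem}\label{ThSpace}
Let $X$ be a connected simplicial complex of finite dimension $d$, with vertices in $\Z$ and with a decidable set of
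simplices. Then $\perf\mathrm C_*(\Omega X;k)$ embeds into a finitely presented category.
\end{Theorem}

\begin{proof}
After barycentric subdivision, the vertices are computably coloured by $0,\dots,d$, with distinct colours in each simplex.
To a simplex, attach the tuple that has at position $i$ its vertex of colour $i$, or $*$ if there is none. This
identifies the poset $P$ of nonempty simplices with a decidable convex subset of $\dot\Z_*^{\,d+1}$.

By Lemma \ref{LemFin}.(3,\,4), the category $k[\dot\Z_*^{\,d+1}]$ is $\Z^{d+1}$-finite. Kill $h_u$ for $u\notin P$, and kill
$\Cone(h_u\to h_v)$ for $u<v$ in $P$. There are finitely many $\Z^{d+1}$-orbits of elements and of pairs $u<v$ in
$\dot\Z_*^{\,d+1}$, so Proposition \ref{PropDio} applies. By Lemma \ref{LemConvex}, a functor on the quotient is a
diagram of isomorphisms on $P$, i.e.\ a local system on $X$. So the quotient is $\perf\mathrm C_*(\Omega X;k)$.
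\end{proof}

\section{Objects as colimits over finite sets of lattice points}\label{SecLat}

\begin{aside}
In this section, presheaves take values in finite-dimensional $\Q$-vector spaces and have finite support. We turn a complex
into a presheaf, the presheaf into a simplicial complex of bounded dimension, and that into a finite subset of a fixed lattice.
\end{aside}

\subsection{Trading the shift for a translation}\label{SecStrip}

Let $w:=(1,1,-1)\in\Z^3$. For $s\in\Z$, let
\[
c_s:=sw,\qquad b_s:=c_s+(1,0,0),\qquad z_s:=c_s+(0,1,0),\qquad a_s:=c_s+(1,1,0)\;.
\]
Let $Y\subseteq\Z^3$ be the set of all these points. The points with index $s$ form a unit square, with
$c_s<b_s<a_s$ and $c_s<z_s<a_s$. The only relations between different squares are $c_{s+1}<a_s=c_{s+1}+(0,0,1)$. So $Y$ is
convex in $\Z^3$, its chains have length $\le2$, and its representable presheaves have finite support.

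Given a presheaf $M$ on $Y$, we define a complex $TM$ by
\[
(TM)_s\;:=\;M(a_{s-1})\oplus M(b_s)\oplus M(z_s)\oplus M(c_{s+1})\;.
\]
Its differential consists of the restriction maps from $M(a_s)$ to $M(b_s)$, $M(z_s)$ and $M(c_{s+1})$, with signs $+$, $-$ and $-$, and
of the restriction maps from $M(b_s)$ and $M(z_s)$ to $M(c_s)$.

The functor $T$ is exact. So it induces a functor $\Q[Y]\to\perf\Q$, i.e.\ a diagram $G_Y\colon Y\to\perf\Q$. Translating $M$
by $w$ shifts $TM$ by one degree, whence
\[
G_Y(-+w)\;\cong\;G_Y[1]\;. \tag{$**$}
\]

\begin{aside}
The diagram $G_Y$ has value $\Q[s-1]$ at $c_s$, value $0$ at $b_s$ and $z_s$, and value $\Q[s]$ at $a_s$. It is a coherent version of
the periodic diagram on the strip $\bar\Delta_1^\#$ of \cite{Ku}, with the inner vertices doubled.
\end{aside}

Let $P$ be a finite poset. Applied pointwise on $P$, the functor $T$ turns a presheaf on $P\times Y$ into a complex of presheaves on $P$.

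\begin{Lemma}\label{LemFold}
For each bounded complex $E$ of presheaves on $P$, there exists a presheaf $M$ on $P\times Y$ such that $TM$ is
quasi-isomorphic to $E$.
\end{Lemma}

\begin{proof}
Let $Z_s\subseteq E_s$ be the cycles. Let $M(a_s):=M(c_{s+1}):=Z_s$, let $M(b_s):=E_s$, and let $M(z_s):=0$. As restriction
maps, take the inclusion $Z_s\to E_s$, the differential $E_s\to Z_{s-1}$ and the identity $M(a_s)\to M(c_{s+1})$.

Map $TM$ to $E$ by zero on $M(a_{s-1})$, by the identity on $M(b_s)$, and by the inclusion on $M(c_{s+1})$. This is a surjective
morphism of complexes. Its kernel is the direct sum of the complexes
$M(a_s)\to\{(x,-x):x\in Z_s\}$, which are acyclic.
\end{proof}

\subsection{Presheaves as homology}

\begin{Lemma}\label{LemMoore}
Let $L$ be a finite poset whose chains have length $\le\ell$, where $\ell\geq1$. Let $M$ be a presheaf on $L$. There exist a
finite pointed simplicial complex $X$ of dimension $\le2\ell+1$ and pointed subcomplexes $X_u$ for $u\in L$, with
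$X_u\supseteq X_v$ for $u\le v$, such that the presheaf $u\mapsto\tilde{\mathrm H}_i(X_u;\Q)$ is isomorphic to $M$ for $i=\ell+1$,
and is zero otherwise.
\end{Lemma}

\begin{proof}
There is a resolution $0\to F_\ell\to\dots\to F_0\to M\to0$ by finite sums of representable presheaves. Write $e:=\ell+1$. For each
summand $h_v$ of $F_i$, we shall attach a cell of dimension $e+i$, which is to belong to $X_u$ if and only if $u\le v$.

For $i=0$, take a wedge of $e$-spheres. Suppose that the cells for $F_0,\dots,F_i$ have been attached, where $i<\ell$, in such a way that
the reduced rational cellular chain complex of $X_u$ is $F_i(u)\to\dots\to F_0(u)$, naturally in $u$. Consider a summand $h_v$ of $F_{i+1}$. The image
of its generator is a cycle in $F_i(v)$, i.e.\ an element of $\mathrm H_{e+i}(X_v;\Q)$. The space $X_v$ is $(e-1)$-connected, and $e+i\le2e-2$. In
this range, the rational Hurewicz map is an isomorphism. So a nonzero multiple of our element is represented by a map
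$S^{e+i}\to X_v$. Rescale the generator accordingly, and attach a cell along this map. This is possible in all $X_u$ with $u\le v$,
since these contain $X_v$.

To remain simplicial, approximate each attaching map by a simplicial map on a subdivided sphere, and use the simplicial mapping cone.
This adds simplices of dimension $\le e+i+1$ and does not subdivide the complex already constructed.
\end{proof}

\subsection{One diagram for all objects}\label{SecOne}

Let $\Cl$ be finitely presented, with retraction $\rho\colon\perf A\to\Cl$. Choose $P=\{0,1\}^p$ and $G_P$ as in Lemma \ref{LemCube}. Let
\[
\ell:=p+2,\qquad j:=4\ell+4,\qquad m:=p+3+j,\qquad \Pi:=P\times Y\times\Z^j\;\subseteq\;\Z^m\;.
\]
Define $G\colon\Pi\to\Cl$ by $G(u,y,n):=\rho G_P(u)\otimes G_Y(y)$. Since $\Pi$ is convex, we may extend $G$ by zero to $\Z^m$; cf.\ Lemma
\ref{LemConvex}.

For $s=(u,y,n)\in\Pi$, write $\bar s:=(u,y)\in P\times Y$. For a finite subset $S\subseteq\Pi$, let
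\[
E_S\;:=\;\colim_{s\in S}h_{\bar s}\;\in\;\Q[P\times Y]\;.
\]
Explicitly, $E_S$ has the sum of the $h_{\bar s_0}$ over all chains $s_0<\dots<s_r$ in $S$ in degree $r$, with the usual differential. Exact
functors preserve finite colimits, so
\[
\colim_S G\;\cong\;\rho\, G_P(TE_S)\;. \tag{$*{*}*$}
\]

\begin{Proposition}\label{PropLat}
For each $C\in\Cl$, there exists a finite subset $S\subseteq\Pi$ such that $\langle\colim_S G\rangle=\langle C\rangle$.
\end{Proposition}

\begin{proof}
Since $\rho G_P$ is covering, Lemma \ref{LemFold} yields a presheaf $M$ on $P\times Y$ with
$\langle\rho G_P(TM)\rangle=\langle C\rangle$. Choose a finite, downwards closed subset $Y'\subseteq Y$ such that $L:=P\times Y'$ contains the
support of $M$. Presheaves on $L$ will be extended by zero to $P\times Y$; this preserves the representable ones. Choose $X$ and the $X_u$
as in Lemma \ref{LemMoore}.

After barycentric subdivision, the vertices of $X$ are coloured with $2\ell+2$ colours, with distinct colours in each simplex. Number the vertices
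$1,\dots,N$. For each colour, attach to a simplex $\sigma$ the pair $(x,N+1-x)$ if $x$ is its vertex of that colour, and the pair $(0,0)$ if
it has no such vertex. Altogether, we obtain a point $\iota\sigma\in\Z^j$. We have $\iota\sigma\le\iota\tau$ if and only if $\sigma\subseteq\tau$. Let
\[
S\;:=\;\{(v,\iota\sigma)\;:\;v\in L,\ \text{$\sigma$ a nonempty simplex of $X_v$}\}\;\subseteq\;\Pi\;.
\]

The value of $E_S$ at $u\in L$ is the chain complex of the nerve of the poset $\{(v,\iota\sigma)\in S : u\le v\}$. The map
$(v,\iota\sigma)\mapsto\sigma$ from this poset to the poset of nonempty simplices of $X_u$ is natural in $u$. It has the left adjoint
$\sigma\mapsto(u,\iota\sigma)$, so it is a homotopy equivalence. Hence $E_S$ is the complex of presheaves
$u\mapsto\mathrm C_*(X_u;\Q)$. The base point now gives a distinguished triangle
\[
\Q_L\;\longrightarrow\;E_S\;\longrightarrow\;M[\ell+1]\;\longrightarrow\;\Q_L[1]\;,
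\]
where $\Q_L=\colim_{v\in L}h_v$ is the constant presheaf on $L$. Since $G_P$ vanishes at the greatest element of $P$, we have
$G_P(T\Q_L)=(\colim_P G_P)\otimes(\colim_{Y'}G_Y)=0$. So $(*{*}*)$ yields $\colim_S G\cong\rho G_P(TM)[\ell+1]$.
\end{proof}

\begin{Corollary}\label{CorSeq}
If $\Nl\subseteq\Cl$ is r.e., then there is a computable sequence $(S_i)_{i\in\Z}$ of finite subsets of $\Z^m$ such that
$\Nl=\langle\,\colim_{S_i}G : i\in\Z\,\rangle$.
\end{Corollary}

\begin{proof}
From a finite subset $S\subseteq\Pi$, we can compute $TE_S$, which is a bounded complex of finite sums of representable presheaves on $P$.
By $(*{*}*)$ and Lemma \ref{LemRE}.(1,\,3), the set of those $S$ for which $\colim_S G\in\Nl$ is r.e. It contains the empty set, so
it is the set of values of a computable sequence. By Proposition \ref{PropLat}, these colimits generate $\Nl$.
\end{proof}

\section{The embedding theorem}\label{SecMain}

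\begin{Theorem}\label{ThMain}
Let $\Cl$ be finitely presented, and let $\Nl\subseteq\Cl$ be thick. The following are equivalent.
\begin{itemize}
\item[\rm(1)] The subcategory $\Nl$ is r.e.
\item[\rm(2)] The quotient $\Cl/\Nl$ embeds into a finitely presented category.
\item[\rm(3)] The subcategory $\Nl$ is the kernel of a functor to a finitely presented category.
\end{itemize}
\end{Theorem}

\begin{proof}
The kernel of $\Cl\to\Cl/\Nl$ is $\Nl$, so (2) implies (3). By Lemma \ref{LemRE}.(2), (3) implies (1).

Suppose (1). Let $G\colon\Z^m\to\Cl$ be as in \S\ref{SecOne}, and let $(S_i)_{i\in\Z}$ be as in Corollary \ref{CorSeq}. Choose computably
$\alpha_i\le\omega_i$ in $\Z^m$ such that $\alpha_i\le s\le\omega_i$ for all $s\in S_i$. We shall write $\Cl/\Nl$ as a quotient to which
Proposition \ref{PropDio} applies.

{\it The periodic category.} Let $I:=\dot\Z\times\Z^m$. The group $\Lambda:=\Z\times\Z^m$ acts on this poset by translation, and we identify
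the underlying sets of $I$ and $\Lambda$. Regard $G$ as a diagram on $I$, independent of the first coordinate. Let
\[
\Gamma\;:=\;\Z\times0\times\Z w\times\Z^j\;\;\subseteq\;\;\Z\times\Z^p\times\Z^3\times\Z^j\;=\;\Lambda\;.
\]
Let $\Gamma$ act on $\Cl$ via its projection to $\Z w$, with $w$ acting as the shift. An equivariant structure for an infinite cyclic group is given by a single
isomorphism. So $(**)$ makes $G_Y$, and by Lemma \ref{LemConvex} its extension by zero, equivariant for $\Z w$. In the other directions of $\Gamma$, the diagram $G$ is
constant. Thus $G$ is $\Gamma$-equivariant.

By adjunction, we obtain a $\Lambda$-equivariant diagram $\tilde G$ on $I$ with values in the coinduced category $\prod_{\Lambda/\Gamma}\Cl$, whose
component at the trivial coset is $G$. Since $G$ vanishes outside finitely many $\Gamma$-orbits, $\tilde G$ takes its values in the full subcategory
$\tilde\Cl:=\bigoplus_{\Lambda/\Gamma}\Cl$. Let $\Kl$ be the pushout of $\Lambda$-categories
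\[
k[I\times\{0<1\}]\;\longleftarrow\;k[I\times\{1\}]\;\xrightarrow{\ \tilde G\ }\;\tilde\Cl\;.
\]
By Lemma \ref{LemFin}, it is $\Lambda$-finite. A functor $\Kl\to\Xl$ consists of a functor $\tilde F\colon\tilde\Cl\to\Xl$, a diagram
$V\colon I\to\Xl$ and a transformation $\eta\colon V\to\tilde F\tilde G$.

{\it The relations.} Consider the following conditions on $(\tilde F,V,\eta)$, where $i\in\Z$ and $n\in\Z^m$.
\begin{itemize}
\item[(a)] The functor $\tilde F$ vanishes on the copies of $\Cl$ at the nontrivial cosets.
\item[(b)] If $n\not\ge\alpha_i$, then $V(i,n)=0$.
\item[(c)] If $n\in S_i$, then $\eta$ is an isomorphism at $(i,n)$.
\item[(d)] If $n\ge\alpha_i$ and $n\notin S_i$, then $V(i,-)$ is cocartesian on the cube $n-\{0,1\}^m$.
\item[(e)] We have $V(i,\omega_i)=0$.
\end{itemize}
Each condition says that the functor kills the translates of one object of $\Kl$ by a decidable subset of $\Lambda$. For (a), the object is a
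generator of $\Cl$, and the subset is $\Lambda\smallsetminus\Gamma$. For the others, take the universal $V$ and $\eta$ in $\Kl$. For (b) and (e), the object is $V(0,0)$. For (c), it is the
cone of $\eta$ at $(0,0)$. For (d), it is the total cofibre of $V(0,-)$ on $-\{0,1\}^m$.

Let $\bar\Kl$ be the quotient of $\Kl$ by all these translates. By Proposition \ref{PropDio}, it embeds into a finitely presented category.

{\it The quotient.} We {\it claim} that $\Cl\to\bar\Kl$ induces an equivalence $\Cl/\Nl\to\bar\Kl$. A functor $\tilde F$ satisfying (a) is the same as a
functor $F\colon\Cl\to\Xl$, and then $\tilde F\tilde G=FG$. Given $F$, Lemma \ref{LemKan}, applied for each $i$, shows that the space of pairs
$(V,\eta)$ satisfying (b,\,c,\,d) is contractible, and that
\[
V(i,\omega_i)\;\cong\;\colim_{S_i}FG\;\cong\;F(\colim_{S_i}G)\;.
\]
So (e) holds if and only if $F$ vanishes on $\Nl$. Hence $\bar\Kl$ has the universal property of $\Cl/\Nl$. This proves the {\it claim}, and (2).
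\end{proof}

\begin{Corollary}\label{CorExc}
If $\Nl$ is r.e., then $\Cl/\Nl$ embeds into $\El/\langle U\rangle$ for a proper category $\El$ with a full exceptional collection and a single
object $U\in\El$.
\end{Corollary}

\begin{proof}
By the main theorem of \cite{Ef23}, a finitely presented category $\Dl$ is of the form $\El/\langle U\rangle$ if the class of its diagonal bimodule lies in the
image of $\mathrm K_0(\Dl)\otimes\mathrm K_0(\Dl^{\mathrm{op}})\to\mathrm K_0(\Dl\otimes\Dl^{\mathrm{op}})$.

Embed $\Cl/\Nl$ into a finitely presented $\Dl$. Embed $\Dl$ into $\Dl\otimes\Wl$ by $X\mapsto X\otimes\delta_0$, using the Weyl algebra $W$ with $r=1$. The
bimodule $W$ has a free resolution with ranks $1,2,1$. So its class is zero, and so is the class of the diagonal bimodule of $\Dl\otimes\Wl$.
\end{proof}

\section{There is no universal category}

Given an object $Z$, let $\langle Z\rangle_d$ consist of the summands of those objects that have a filtration with $d$ steps, each a finite sum of shifts of $Z$. If $B$ is a smooth dg
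algebra, then $B\in\langle B\otimes B\rangle_d$ as a bimodule for some $d$.

\begin{Proposition}\label{PropDim}
Suppose that $B\in\langle B\otimes B\rangle_d$. Let $R$ be an algebra such that $\perf R$ embeds into $\perf B$. Let $R_0\subseteq R$ be a polynomial or Laurent
polynomial subalgebra in $n$ variables which is a direct summand of $R$ as an $R_0$-bimodule. Then $n<d$.
\end{Proposition}

\begin{proof}
The embedding is given by an $R$-$B$-bimodule $E$, perfect over $B$. With $E^\vee:=\Hom_B(E,B)$, we have $E\otimes_B^{\mathrm L}E^\vee\cong R$ as bimodules. Applying
$E\otimes^{\mathrm L}_B-\otimes^{\mathrm L}_BE^\vee$, we obtain $R\in\langle E\otimes_k E^\vee\rangle_d$. The same then holds for $R_0$ as an $R_0$-bimodule.

Tensor on both sides with the field of fractions $K=k(x_1,\dots,x_n)$ of $R_0$. Every complex over $K$ is a sum of shifts of $K$. So $K\in\langle Z\rangle_d$ for a possibly
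infinite sum $Z$ of shifts of $K\otimes K$. By the ghost lemma \cite[Lem.\ 4.11]{Ro}, any composite of $d$ morphisms that starts at $K$, and in which each factor is zero on homology,
vanishes.

On the other hand, $K$ is the quotient of $K\otimes K$ by the regular sequence $x_i\otimes1-1\otimes x_i$. So $\operatorname{Ext}^*_{K\otimes K}(K,K)$ is an exterior algebra on $n$
classes of degree $1$. Their product is a nonzero composite $K\to K[1]\to\dots\to K[n]$ of morphisms that are zero on homology. Hence $n<d$.
\end{proof}

\begin{Corollary}\label{CorNoUniv}
No finitely presented category contains all finitely presented categories. If a group $G$ contains $\Z^n$ for all $n$, then $\perf kG$ does not embed into a finitely presented category.
\end{Corollary}

\begin{proof}
Finitely presented categories are smooth. The categories $\perf k[x_1,\dots,x_n]$ are finitely presented, being tensor powers of $\perf k[x]$. For a subgroup $H\subseteq G$, the group algebra $kH$ is a
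summand of $kG$ as a $kH$-bimodule. Apply Proposition \ref{PropDim}.
\end{proof}

\appendix
\section{Some general lemmata}

\begin{aside}
These lemmata are standard. We use the basic properties of Kan extensions from \cite[\S4.3.2]{Lu}. Let $\Xl$ be a category.
\end{aside}

\begin{Lemma}\label{LemConvex}
Let $P'$ be a convex subset of a poset $P$. Restriction is an equivalence from the diagrams $P\to\Xl$ that vanish outside $P'$ to the diagrams $P'\to\Xl$.
\end{Lemma}

\begin{proof}
Let $U$ be the upward closure of $P'$. A diagram on $P$ vanishes outside $U$ if and only if it is left Kan extended from $U$. By convexity, $P'$ is downwards closed in $U$. So a diagram
on $U$ vanishes outside $P'$ if and only if it is right Kan extended from $P'$.
\end{proof}

\begin{Lemma}\label{LemKan}
Suppose given a diagram $H\colon\Z^m\to\Xl$, a point $\alpha\in\Z^m$ and a finite subset $S$ of $D:=\{n:n\ge\alpha\}$. Consider the pairs consisting of a diagram $V\colon\Z^m\to\Xl$ and a transformation
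$\eta\colon V\to H$ such that $V$ vanishes outside $D$, such that $V$ is cocartesian on $n-\{0,1\}^m$ for $n\in D\smallsetminus S$, and such that $\eta$ is an isomorphism on $S$.

The space of these pairs is contractible, and $V(n)\cong\colim_{s\in S,\;s\le n}H(s)$.
\end{Lemma}

\begin{proof}
We {\it claim} that the two conditions on $V$ hold if and only if $V$ is left Kan extended from $S$.

At $n\in S$, being left Kan extended is no condition. At $n\notin D$, it means that $V(n)=0$. Only finitely many points of $D$ lie below a given point, so we may use induction on $D$. Suppose that
$n\in D\smallsetminus S$, and that $V$ is left Kan extended from $S$ at all $n'<n$. Then
\[
\colim_{s\in S,\;s\le n}V(s)\;\cong\;\colim_{n'<n}V(n')\;.
\]
The inclusion of the punctured cube $(n-\{0,1\}^m)\smallsetminus\{n\}$ into $\{n':n'<n\}$ has the left adjoint $n'\mapsto\max(n',\,n-(1,\dots,1))$, so it is cofinal. Hence $V$ is left Kan extended
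at $n$ if and only if the cube is cocartesian. This proves the {\it claim}.

Thus a pair $(V,\eta)$ is the same as a diagram on $S$ together with an isomorphism to $H|_S$.
\end{proof}

\begin{Lemma}\label{LemVerdier}
Let $J\colon\Kl\to\Dl$ be an embedding, and let $J'\colon\Ind\Dl\to\Ind\Kl$ be its right adjoint. Let $\Nl\subseteq\Kl$ and $\Ml\subseteq\Dl$ be thick subcategories such that $J\Nl\subseteq\Ml$ and
$J'\Ml\subseteq\Ind\Nl$. Then $\Kl/\Nl\to\Dl/\Ml$ is an embedding.
\end{Lemma}

\begin{proof}
Identify $\Ind(\Kl/\Nl)$ and $\Ind(\Dl/\Ml)$ with the right orthogonals $\Nl^\perp$ and $\Ml^\perp$. Since $J\Nl\subseteq\Ml$, the functor $J'$ maps $\Ml^\perp$ to $\Nl^\perp$, where it is right adjoint to the
induced functor. We have to show that the unit of this adjunction is invertible.

Given $X\in\Nl^\perp$, choose a distinguished triangle $M\to JX\to X'\to M[1]$ with $M\in\Ind\Ml$ and $X'\in\Ml^\perp$. The unit is $X=J'JX\to J'X'$, with fibre $J'M$. So $J'M\in\Nl^\perp$. Since $J'$ preserves
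colimits, we also have $J'M\in\Ind\Nl$. Hence $J'M=0$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}\parskip0pt
\bibitem{An} {\sc Anick, D.\,J.}, {\it Diophantine equations, Hilbert series, and undecidable spaces}, Ann.\ of Math.\ 122, 1985.
\bibitem{BK} {\sc Barwick, C.; Kan, D.\,M.}, {\it Relative categories: another model for the homotopy theory of homotopy theories}, Indag.\ Math.\ 23, 2012.
\bibitem{Be} {\sc Belyaev, V.\,Ya.}, {\it Subrings of finitely presented associative rings}, Algebra i Logika 17, 1978.
\bibitem{Ef20} {\sc Efimov, A.\,I.}, {\it On the homotopy finiteness of DG categories}, Russian Math.\ Surveys 74, 2019; and {\it Homotopy finiteness of some DG categories from algebraic geometry}, J.\ Eur.\ Math.\ Soc.\ 22, 2020.
\bibitem{Ef23} {\sc Efimov, A.\,I.}, {\it Wall finiteness obstruction for DG categories}, arXiv preprint, 2023.
\bibitem{Hi} {\sc Higman, G.}, {\it Subgroups of finitely presented groups}, Proc.\ Roy.\ Soc.\ London A 262, 1961.
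\bibitem{Ku} {\sc K\"unzer, M.}, {\it Heller triangulated categories}, Homology Homotopy Appl.\ 9, 2007; arXiv:math/0508565.
\bibitem{KL} {\sc Kuznetsov, A.; Lunts, V.\,A.}, {\it Categorical resolutions of irrational singularities}, Int.\ Math.\ Res.\ Not., 2015.
\bibitem{Le} {\sc Leary, I.\,J.}, {\it Subgroups of almost finitely presented groups}, Math.\ Ann.\ 372, 2018.
\bibitem{Lu} {\sc Lurie, J.}, {\it Higher topos theory}, Ann.\ of Math.\ Studies 170, 2009.
\bibitem{LS} {\sc Lyndon, R.\,C.; Schupp, P.\,E.}, {\it Combinatorial group theory}, Springer, 1977.
\bibitem{Ma} {\sc Matiyasevich, Yu.}, {\it Hilbert's tenth problem}, MIT Press, 1993.
\bibitem{Ro} {\sc Rouquier, R.}, {\it Dimensions of triangulated categories}, J.\ K-Theory 1, 2008.
\bibitem{Sa} {\sc Sapir, M.}, {\it A Higman embedding preserving asphericity}, J.\ Amer.\ Math.\ Soc.\ 27, 2014.
\bibitem{TV} {\sc To\"en, B.; Vaqui\'e, M.}, {\it Moduli of objects in dg-categories}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.\ 40, 2007.
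\end{thebibliography}}
\end{document}
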